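\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremsty𝗅e{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}

\title{Power semigroups of periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three problems of Bershadsky and Kublanovsky on embedding
semigroups in power semigroups of periodic groups. We prove that a
finite regular semigroup has such an embedding if and only if it is an
inverse semigroup in which $ts$ is idempotent whenever $st$ is. The
group can then be taken finite, and the same criterion holds for
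locally finite semigroups and groups. We also determine which
commutative semigroups embed; all periodic ones do. Finally, we show
that embeddability is not a local property, even among locally finite
semigroups. Our main techniques are wreath products of inverse
categories and the completion of partial group actions to total ones.
\end{abstract}

\section{Introduction}

The non-empty subsets of a group $G$ form a semigroup $\Pow(G)$ under
setwise multiplication. Trnkov\'a \cite{Trn} proved that every
commutative semigroup embeds in $\Pow(G)$ for some abelian group $G$,
and Bershadsky proved that every semigroup embeds in $\Pow(G)$ for some
free group $G$. Requiring $G$ to be periodic changes the picture.
Bershadsky and Kublanovsky showed that every semigroup is still a
quotient of a subsemigroup of such a $\Pow(G)$, but that not every
semigroup embeds in one. We quote their results from \cite{Lya}. For
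finite groups, the quotients of subsemigroups are also known
\cite{HMPR}.

Let us call a semigroup \emph{representable} if it embeds in $\Pow(G)$
for some periodic group $G$. Bershadsky and Kublanovsky pose the
following problems \cite[Problems 5.2--5.4]{Lya}.
\begin{enumerate}
\item[(1)] Which regular semigroups are representable?
\item[(2)] Does every periodic commutative semigroup embed in $\Pow(G)$
  for a periodic abelian group $G$?
\item[(3)] If all finitely generated subsemigroups of $S$ are
  representable, is $S$ representable?
\end{enumerate}
They solved (1) for completely regular semigroups, where the conditions
are that $S$ be inverse and periodic. They solved (2) for regular
semigroups and for some finite non-regular ones.

We answer (2) positively (Corollary~\ref{cor-comm}) and (3) negatively
(Theorem~\ref{thm-local}). We solve (1) for all locally finite
semigroups (Theorem~\ref{thm-main}). We do not solve (1) for semigroups
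that are not locally finite, and Proposition~\ref{prop-odometer} shows
that further conditions are needed there.

\section{Background}

We first collect the standard facts that we use. A reference for
inverse semigroups is \cite{Law}. Maps are written on the right, and
arrows are composed from left to right.

\subsection{Semigroups}

A semigroup is \emph{periodic} if each element has an idempotent power,
and \emph{locally finite} if its finitely generated subsemigroups are
finite. An element $s$ is \emph{regular} if $sts=s$ for some $t$, and a
semigroup is regular if all its elements are. We write $S^1$ for $S$
with a new identity adjoined.

The set $G$ is a zero of $\Pow(G)$. The map $(A,B)\mapsto A\times B$
embeds $\Pow(G)\times\Pow(H)$ in $\Pow(G\times H)$.

\subsection{Inverse semigroups and categories}

An \emph{inverse semigroup} is a regular semigroup whose idempotents
commute. Each $s$ then has a unique $s^{-1}$ with $ss^{-1}s=s$ and
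$s^{-1}ss^{-1}=s^{-1}$. The \emph{natural order} is given by $s\leq t$
iff $s=ss^{-1}t$, or equivalently, iff $s=et$ for some idempotent $e$.
It is compatible with multiplication.

An \emph{inverse category} is a category in which each arrow $s$ has a
unique such $s^{-1}$. The same facts hold there, with the order defined
on parallel arrows.

An inverse monoid $S$ acts faithfully by partial bijections on the set
$X=S$. Here $x\cdot s$ is defined iff $xss^{-1}=x$, and it then equals
$xs$. This is the \emph{Wagner--Preston action}. The element $s^{-1}$
acts as the inverse of $s$, the idempotents are the elements that act
as partial identities, and $s\leq t$ iff $s$ acts as a restriction of
$t$.

\section{Reflexive inverse semigroups}

\subsection{Definition and examples}

\begin{definition}
An inverse semigroup or category is \emph{reflexive} if, whenever $st$
is idempotent, so is $ts$.
\end{definition}

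If $S$ is reflexive, then so is $S^1$.

\begin{example}
Inverse semigroups with central idempotents are reflexive. The
five-element semigroup of $2\times2$ matrix units and zero is not,
because $e_{12}e_{11}=0$ and $e_{11}e_{12}=e_{12}$.
\end{example}

\begin{remark}
O'Carroll \cite{OC} studied the stronger condition that $ets$ be
idempotent whenever $e$ and $est$ are. That condition is too strong for
our purposes. Let $G=\Z_2\wr\Z_2$, let $H=\{1,h\}$ be one factor of the
base group, and let $g$ exchange the two factors. The cosets of $1$,
$H$, $g^{-1}Hg$ and the base group form an inverse subsemigroup of
$\Pow(G)$. In it, $H\{g\}\{g^{-1}h\}$ is idempotent and
$H\{g^{-1}h\}\{g\}$ is not.

Every inverse semigroup embeds in a semigroup of cosets if the product
of two cosets is taken to be the least coset containing their setwise
product \cite{McA}. In this paper the setwise product itself is used.
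\end{remark}

\subsection{Necessary conditions}

\begin{lemma}\label{lem-coset}
Let $G$ be periodic and let $ABA=A$ in $\Pow(G)$. Then $H=AB$ is a
subgroup, and $A=Hb^{-1}$ for every $b\in B$. In particular, a regular
element of $\Pow(G)$ is idempotent if and only if it contains $1$.
\end{lemma}

\begin{proof}
The set $H$ is idempotent. It is therefore a subsemigroup of a periodic
group, and hence a subgroup. From $Ab\subseteq H$ we get
$A\subseteq Hb^{-1}$, and equality holds because $HA=A$. A coset is
idempotent exactly when it contains $1$.
\end{proof}

\begin{proposition}\label{prop-nec}
Let $G$ be periodic and let $S$ be a regular subsemigroup of $\Pow(G)$.
Then $S$ is a periodic reflexive inverse semigroup, and the inverse of
$A\in S$ is $\{a^{-1}\mid a\in A\}$. If $G$ is locally finite, then so
is $S$.
\end{proposition}

\begin{proof}
If $H,K\in S$ are idempotent, then $HK$ is regular and contains $1$, so
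it is a subgroup. Hence $HK=KH$, and $S$ is inverse. The formula for
inverses follows by applying Lemma~\ref{lem-coset} to $A$ and to its
inverse. If $1\in AB$, then $1\in BA$, which gives reflexivity. If
$a\in A$ has order $n$, then $1\in A^n$, which gives periodicity.

Now let $G$ be locally finite, and take finitely many elements $H_ig_i$
of $S$. The $g_i$ generate a finite group $G_0$. Any product of the
$H_ig_i$ has the form $K_1\cdots K_mg$, where $g\in G_0$ and each $K_j$
is a $G_0$-conjugate of some $H_i$. This product is a coset containing
$g$, so $K_1\cdots K_m$ is the subgroup generated by the $K_j$. There
are only finitely many such subgroups.
\end{proof}

\section{The finite case}

In this section we prove the converse of Proposition~\ref{prop-nec} for
finite semigroups. The induction passes through derived categories
\cite{Til} and uses the Krasner--Kaloujnine wreath product
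construction \cite{KK}, so we state it for categories. It is a
semigroup analogue of the argument that a conjugate-permutable subgroup
of a finite group is subnormal \cite{Fog}.

\begin{definition}
A \emph{representation} of a category $C$ over a group $W$ assigns to
each arrow $u$ a set $\varphi(u)\in\Pow(W)$, such that
$\varphi(uv)=\varphi(u)\varphi(v)$ whenever $uv$ is defined.
\end{definition}

\begin{proposition}\label{prop-finite}
Let $C$ be a finite reflexive inverse category, and let $s,t$ be
parallel arrows with $s\not\leq t$. Then $C$ has a representation
$\varphi$ over a finite group such that
$\varphi(t)\not\subseteq\varphi(s)$.
\end{proposition}

\begin{proof}
Let $x$ be the source of $s$. We use induction on $|C(x,x)|$. We may
assume that $C$ is connected, since other components can be sent to
$\{1\}$.

For each object $y$, let $m_y$ be the least idempotent at $y$. For
$u:y\to z$ we have
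\[ m_yu=u(u^{-1}m_yu)\geq um_z=(um_zu^{-1})u\geq m_yu, \]
so $m_yu=um_z$. The set $K=m_xC(x,x)$ is a group with identity $m_x$.
Choose arrows $c_y:x\to y$ with $c_x=1_x$, and put
\[ \sigma(u)=m_xc_y\,u\,c_z^{-1}\in K\qquad\text{for }u:y\to z. \]
The $m_y$ commute with all arrows and absorb all idempotents. Hence
$\sigma$ is a functor, and $\sigma(u)=\sigma(v)$ implies $m_yu=m_yv$
for parallel $u,v$. Also, $\sigma$ maps $C(x,x)$ onto $K$.

\medskip\noindent\emph{Case 1: $K$ is non-trivial.}
If $\sigma(s)\neq\sigma(t)$, take $\varphi(u)=\{\sigma(u)\}$. Otherwise,
let $\widetilde C$ have objects $(y,k)$ with $k\in K$, and arrows
\[ (k,u):(y,k)\to(z,k\sigma(u))\qquad\text{for }u:y\to z, \]
composed as in $C$. This is a finite inverse category. An arrow $(k,u)$
is idempotent iff $u$ is, so $\widetilde C$ is reflexive.

The arrows $(1,s)$ and $(1,t)$ are parallel, and
$(1,s)\not\leq(1,t)$. The endomorphisms of $(x,1)$ correspond to those
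$u\in C(x,x)$ with $\sigma(u)=1$, so there are fewer than $|C(x,x)|$ of
them. By induction, $\widetilde C$ has a representation $\psi$ over a
finite group $V$ with $\psi(1,t)\not\subseteq\psi(1,s)$.

Let $W=V^K\rtimes K$, with product
$(f,a)(f',a')=(k\mapsto f(k)f'(ka),\,aa')$. Define
\[ \varphi(u)=\{(f,\sigma(u))\mid f(k)\in\psi(k,u)\text{ for all }k\in K\}. \]
The values $f(k)$ can be chosen independently, and
$\psi(k,uv)=\psi(k,u)\psi(k\sigma(u),v)$. So $\varphi$ is a
representation. The coordinate $k=1$ shows that
$\varphi(t)\not\subseteq\varphi(s)$.

\medskip\noindent\emph{Case 2: $K$ is trivial.}
Now $m_yu=m_yv$ for all parallel arrows $u,v$ with source $y$. In
particular $ss^{-1}\neq m_x$, since otherwise $s=m_xs=m_xt\leq t$.
Choose a minimal idempotent $d$ with $m_x<d\leq ss^{-1}$.

Call an idempotent $e$ at $y$ \emph{marked} if there is an arrow
$u:x\to y$ with $uu^{-1}=d$ and $u^{-1}u=e$. Conjugation by $u$ is an
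order isomorphism from the idempotents below $d$ to those below $e$. So
the only idempotents below $e$ are $e$ and $m_y$.

We claim that each object carries at most one marked idempotent.
Suppose $e\neq f$ are both marked at $y$. Then $ef=m_y$, and there is
an arrow $r:y\to y$ with $rr^{-1}=e$ and $r^{-1}r=f$. Hence
\[ re=rfe=rm_y=m_y \]
is idempotent. By reflexivity, $er=r$ is idempotent. This forces $e=f$,
a contradiction. We write $d_y$ for the marked idempotent at $y$, when
there is one.

Let $D$ consist of the arrows $u:y\to z$ such that $d_y$ exists and
$d_y\leq uu^{-1}$. For such a $u$, the idempotent $u^{-1}d_yu$ is
marked, and so it equals $d_z$. Thus $u^{-1}\in D$ and
$d_y=ud_zu^{-1}$. For composable $u,v$ we have
\begin{equation}\label{eq-prime}
 uv\in D\iff u\in D\text{ and }v\in D.
\end{equation}
Indeed, if $d_y\leq uvv^{-1}u^{-1}$, then $d_y\leq uu^{-1}$ and
$d_z=u^{-1}d_yu\leq vv^{-1}$. Conversely, if $u,v\in D$, then
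$d_y=ud_zu^{-1}\leq uvv^{-1}u^{-1}$.

So $D$ is a reflexive inverse subcategory that contains $s$ but not
$m_x$. By (\ref{eq-prime}), any representation of $D$ over a group $W$
extends to $C$ by sending all other arrows to the zero $W$ of
$\Pow(W)$. If $t\in D$, we extend the representation given by the
induction hypothesis. If $t\notin D$, we take $W=\Z_2$ and extend the
representation that sends every arrow of $D$ to the trivial subgroup.
\end{proof}

\begin{corollary}\label{cor-finite}
Every finite reflexive inverse semigroup embeds in $\Pow(G)$ for some
finite group $G$.
\end{corollary}

\begin{proof}
Regard $S^1$ as a category with one object. If $s\neq t$, then
$s\not\leq t$ or $t\not\leq s$, so Proposition~\ref{prop-finite} gives a
representation that separates them. Take the product of these
representations over all pairs.
\end{proof}

\section{Covers and their completion}

The locally finite case does not follow from the finite case by a
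general local argument, as Theorem~\ref{thm-local} will show. We
therefore give a separate construction. We start with sets that satisfy
only $A_sA_t\subseteq A_{st}$, and enlarge the group until equality
holds.

In this section $S$ is an inverse monoid, and $X$ is the set on which
it has its Wagner--Preston action.

\subsection{Covers}

\begin{definition}
A \emph{cover} of $S$ is a group $G$ with non-empty subsets $A_s$, for
$s\in S$, such that
\begin{itemize}
\item[(a)] $A_sA_t\subseteq A_{st}$;
\item[(b)] $A_{s^{-1}}=\{g^{-1}\mid g\in A_s\}$;
\item[(c)] $1\in A_s$ iff $s$ is idempotent.
\end{itemize}
It is \emph{separating} if the sets $A_s$ are pairwise distinct.
\end{definition}

By (a) and (c), $s\leq r$ implies $A_r\subseteq A_s$.

\begin{remark}\label{rem-cover}
Suppose $S$ acts faithfully by partial bijections on a subset of a set
$Y$. Let $G$ be a group of permutations of $Y$ in which every $s\in S$
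has an extension. Then the sets
$A_s=\{g\in G\mid g\text{ extends }s\}$ form a cover.
\end{remark}

Let $\Gamma$ be a locally finite inverse monoid acting on a set $Y$ by
partial bijections, with $1$ acting as the identity. For a finite
inverse submonoid $T$, the orbits $yT$ partition $Y$ into sets of size
at most $|T|$. Write $[\Gamma]$ for the set of permutations of $Y$ that
preserve every $T$-orbit, for some such $T$.

\begin{lemma}\label{lem-full}
The set $[\Gamma]$ is a locally finite group. If a partial bijection of
$Y$ moves points only within the orbits of some finite $T$, then it
extends to an element of $[\Gamma]$.
\end{lemma}

\begin{proof}
Any finitely many elements of $[\Gamma]$ preserve the orbits of a common
$T$. They generate a subgroup of a direct power of the symmetric group
of degree $|T|$, and such a power is locally finite. For the second
claim, extend the partial bijection separately on each finite orbit.
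\end{proof}

\begin{lemma}\label{lem-start}
If $S$ is locally finite, then it has a separating cover with $G$
locally finite.
\end{lemma}

\begin{proof}
Let $\Gamma=S\times\Z_2$ act on $Y=X\times\Z_2$, and identify $s$ with
$(s,0)$. Take $G=[\Gamma]$ and the cover of Remark~\ref{rem-cover}.

Given $s$, choose a permutation $h\in[S]$ of $X$ that extends $s$.
Define $g\in A_s$ by
\[ (x,i)g=\begin{cases}(xh,i)&\text{if }x\in\dom s,\\
 (xh,i+1)&\text{otherwise.}\end{cases} \]
If $g\in A_t$, then $\dom t\subseteq\dom s$ and $t$ agrees with $s$ on
$\dom t$. So $t\leq s$. Hence $A_s=A_t$ implies $s=t$.
\end{proof}

\subsection{The extension lemma}

A cover determines a partial action of $G$ on $X$. The next proof uses
the standard completion of a partial action to a total one \cite{KL}.

\begin{lemma}\label{lem-ext}
Let $S$ be reflexive, and let $(G,A)$ be a cover with $G$ locally
finite. Then there is a cover $(G',A')$, with $G'$ a locally finite
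group containing $G$, such that for all $s,t$,
\[ A'_s\cap G=A_s\qquad\text{and}\qquad A_{st}\subseteq A'_sA'_t. \]
\end{lemma}

\begin{proof}
On $X\times G$, put $(x,g)\sim(y,h)$ if there is an $r\in S$ with
$gh^{-1}\in A_r$ and $x\cdot r=y$. By (a)--(c), this is an equivalence
relation. The group $G$ acts on the quotient $Y_0$ by right
multiplication in the second coordinate. By (c), the map
$x\mapsto[x,1]$ is injective, and we use it to regard $X$ as a subset
of $Y_0$. For $x,y\in X$ and $g\in G$, we then have
\begin{equation}\label{eq-glob}
 xg=y\iff x\cdot r=y\text{ for some $r$ with }g\in A_r.
\end{equation}

Let $Y$ be the disjoint union of $Y_0$ and the regular $G$-set, so that
$G$ acts faithfully on $Y$. Put $G'=[G]$. By (\ref{eq-glob}), every
element of $A_s$ extends $s$. So Remark~\ref{rem-cover} gives a cover
$(G',A')$ with $A_s\subseteq A'_s$.

Suppose that $g\in G$ extends $s$. Then $g$ sends the point $ss^{-1}$ of
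$X$ to the point $s$. By (\ref{eq-glob}), there is an $r$ with
$g\in A_r$ and $ss^{-1}r=s$. Thus $s\leq r$ and $g\in A_s$. This proves
$A'_s\cap G=A_s$.

Now let $g\in A_{st}$. Consider the partial bijections $\alpha=s$ and
$\beta=gt^{-1}$ of $Y$. We show that their union is a partial
bijection.
\begin{itemize}
\item Let $x\in\dom\alpha\cap\dom\beta$, and put $y=x\beta$. Both $x$
  and $xg$ lie in $X$, so $xg=x\cdot r$ for some $r$ with $g\in A_r$.
  Then $1=gg^{-1}\in A_{str^{-1}}$, so $str^{-1}$ is idempotent. By
  reflexivity, $tr^{-1}s$ is idempotent. It sends $y$ to $x\alpha$.
  Hence $x\alpha=y=x\beta$.
\item Let $x\alpha=x'\beta=y$. Then $y\in\dom t$, so $x\cdot st$ is
  defined. We get $xg=x\cdot st=y\cdot t=x'g$, and hence $x=x'$.
\end{itemize}
Choose $a\in A_s$ and $b\in A_t$. Then $\alpha$ and $\beta$ are
restrictions of $a$ and $gb^{-1}$. So $\alpha\cup\beta$ moves points
within the orbits of the finite group $\langle a,b,g\rangle$. By
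Lemma~\ref{lem-full}, it extends to some $k\in G'$.

Since $k$ extends $\alpha$, we have $k\in A'_s$. Since $k^{-1}$ extends
$\beta^{-1}=tg^{-1}$, we have $k^{-1}g\in A'_t$. Therefore
$g=k(k^{-1}g)\in A'_sA'_t$.
\end{proof}

\section{Representation theorem for regular semigroups}

We can now state our main result.

\begin{theorem}\label{thm-main}
For a locally finite regular semigroup $S$, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] $S$ is representable;
\item[\rm(b)] $S$ embeds in $\Pow(G)$ for a locally finite group $G$;
\item[\rm(c)] $S$ is a reflexive inverse semigroup.
\end{itemize}
If $S$ is finite and these conditions hold, then $G$ can be taken
finite.
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by
Proposition~\ref{prop-nec}.

Assume (c). Passing to $S^1$, we may assume that $S$ is a monoid. Start
with the cover $(G_0,A^0)$ of Lemma~\ref{lem-start}, and apply
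Lemma~\ref{lem-ext} repeatedly to obtain covers $(G_n,A^n)$. The group
$G=\bigcup_nG_n$ is locally finite. The sets $A_s=\bigcup_nA^n_s$
satisfy $A_sA_t=A_{st}$. They are distinct because $A_s\cap G_0=A^0_s$.
This proves (b).

The last statement is Corollary~\ref{cor-finite}.
\end{proof}

\begin{corollary}
The regular semigroups that embed in power semigroups of locally finite
groups are exactly the locally finite reflexive inverse semigroups.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm-main} with Proposition~\ref{prop-nec}.
\end{proof}

In view of the completely regular case, one might expect that ``locally
finite'' can be replaced by ``periodic'' in this corollary. This is
false.

\begin{proposition}\label{prop-odometer}
There is a periodic reflexive inverse semigroup with two generators
that is not representable.
\end{proposition}

\begin{proof}
Let $X$ be the disjoint union of the sets $X_j=\Z/2^j\Z$ for $j\geq1$,
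and let $\nu$ be the $2$-adic valuation. We define two restrictions
$p,q$ of the permutation $i\mapsto i+1$. At a point $i\in X_j$, both are
defined if $2^{j-1}$ divides $i$. Otherwise only $p$ is defined if
$\nu(i)$ is even, and only $q$ if $\nu(i)$ is odd. Let $S$ be the
inverse semigroup generated by $p$ and $q$.

A word $w$ in $p^{\pm1},q^{\pm1}$ acts on its domain by adding its
exponent sum $\deg w$. The following three facts are immediate.
\begin{itemize}
\item[(i)] Whether $w$ is defined at $i\in X_j$ depends only on $i$
  modulo $2^{j-1}$.
\item[(ii)] If $w$ is defined at $i\in X_j$ and $j>1$, then it is
  defined at $i\in X_{j-1}$.
\item[(iii)] $w$ is idempotent iff $2^j$ divides $\deg w$ whenever
  $\dom w$ meets $X_j$.
\end{itemize}

\emph{$S$ is reflexive.} Let $uv$ be idempotent, of degree $\ell$, and
let $vu$ be defined at $i\in X_j$. We show by induction on $j$ that
$2^j$ divides $\ell$. By (ii) and the induction hypothesis, $2^{j-1}$
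divides $\ell$; this is trivial if $j=1$. By (i), $v$ is defined at
$i+\ell$. So $uv$ is defined at $i+\deg v\in X_j$, and (iii) applies.

\emph{$S$ is periodic.} Words of degree $0$ are idempotent. Up to
inversion, it remains to consider a word $w$ of degree $\ell>0$.
Suppose $w^4$ is defined at $i\in X_j$. Choose $0\leq r<\ell$ such that
$2^{\nu(\ell)}$ divides $i+r$. Some letter $p$ or $q$ of $w$ carries
$i+r$ to $i+r+1$. This letter is defined at all four points
$i+r+m\ell$, for $0\leq m\leq3$. Among these integers, both valuations
$\nu(\ell)$ and $\nu(\ell)+1$ occur. This forces $j\leq\nu(\ell)+2$. So
$w^4$ is a partial bijection of a finite set, and $w$ has an idempotent
power.

\emph{$S$ is not representable.} Suppose $\varphi$ embeds $S$ in
$\Pow(G)$ with $G$ periodic. Since $p^{-1}q$ is idempotent,
Proposition~\ref{prop-nec} gives an element
$g\in\varphi(p)\cap\varphi(q)$. Let $N$ be its order. Let
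$u=u_1\cdots u_N$, where $u_i=p$ if $\nu(i)$ is even and $u_i=q$
otherwise. Then $1=g^N\in\varphi(u)$, so $u$ is idempotent. But $u$ is
defined at $1\in X_j$ for every $j$, which contradicts (iii).
\end{proof}

\section{Commutative semigroups}

For commutative semigroups we obtain a criterion without any finiteness
assumption. As in Lemma~\ref{lem-ext}, we adjoin the missing factors
and check that the old sets do not grow.

\begin{theorem}\label{thm-comm}
For a commutative semigroup $S$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $S$ is representable;
\item[\rm(b)] $S$ embeds in $\Pow(G)$ for a periodic abelian group $G$;
\item[\rm(c)] for each $s\in S$ there is an $n(s)\geq1$ such that
  $ust=u$ implies $us^{n(s)}=u$, for all $u,t\in S$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (a).

Assume (a), and regard the elements of $S$ as subsets of a periodic
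group. Given $A\in S$, fix $a\in A$, and let $n$ be its order. Suppose
$UAB=U$, and fix $b\in B$. For every $a'\in A$ we have $Ua'b\subseteq U$.
Equality holds because $a'b$ has finite order. So $Ua'=Ub^{-1}$ does
not depend on $a'$, and $UA=Ua$. By commutativity, the same argument
applies to each $UA^k$ in place of $U$. Hence $UA^n=Ua^n=U$, which
proves (c).

Now assume (c). The condition also holds in $M=S^1$, with $n(1)=1$. Let
$N$ be the submonoid of $M$ generated by the elements $s^{n(s)}$. If
$umm'=u$ with $m,m'\in N$, then by (c), each factor $s^{n(s)}$ of $m$
fixes $u$. So $um=u$. It follows that
\begin{equation}\label{eq-anti}
 t\in sN\text{ and }s\in tN\quad\text{imply}\quad s=t.
\end{equation}

Let $G_0$ be the direct sum of cyclic groups $\langle x_s\rangle$ of
order $2n(s)$, for $s\in M$. Let $R_0$ be the submonoid of
$M\times G_0$ generated by $N\times\{1\}$ and the pairs $(s,x_s)$. By
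comparing exponents, we see that
\begin{equation}\label{eq-sep}
 (t,x_s)\in R_0\quad\text{implies}\quad t\in sN.
\end{equation}

Suppose we have constructed a periodic abelian group $G_k$ and a
submonoid $R_k$ of $M\times G_k$ containing $N\times\{1\}$. For each
triple $\tau=(s,t,g)$ with $(st,g)\in R_k$, take a new generator
$y_\tau$ of order $\ell_\tau=n(s)\,n(t)\operatorname{ord}(g)$. Put
$G_{k+1}=G_k\oplus\bigoplus_\tau\langle y_\tau\rangle$. Let $R_{k+1}$ be
generated by $R_k$ and all the pairs
\[ (s,y_\tau),\qquad (t,gy_\tau^{-1}). \]

We claim that $R_{k+1}\cap(M\times G_k)=R_k$. Consider a product of
generators that lies in $M\times G_k$. For each $\tau$, the two new
pairs occur in it $i$ and $j$ times, with $i\equiv j\pmod{\ell_\tau}$.
Together they contribute
\[ (st,g)^j(s^{i-j},1)\quad\text{if }i\geq j,\qquad
   (st,g)^i(t^{j-i},1)\quad\text{if }j>i. \]
Both expressions lie in $R_k$, which proves the claim.

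Let $G=\bigcup_kG_k$ and $A_s=\{g\mid(s,g)\in R_k\text{ for some }k\}$.
By construction, $A_sA_t=A_{st}$. If $A_s=A_t$, then the claim shows
that $(t,x_s)$ and $(s,x_t)$ lie in $R_0$. So $s=t$ by (\ref{eq-sep})
and (\ref{eq-anti}). This proves (b).
\end{proof}

\begin{corollary}\label{cor-comm}
Every periodic commutative semigroup embeds in the power semigroup of a
periodic abelian group.
\end{corollary}

\begin{proof}
Choose $n=n(s)$ with $s^n$ idempotent. If $ust=u$, then $u=us^nt^n$,
and so $us^n=u$.
\end{proof}

\section{Representability is not local}

\begin{theorem}\label{thm-local}
There is a countable, locally finite semigroup that is not
representable, although each of its finitely generated subsemigroups
embeds in the power semigroup of a finite group.
\end{theorem}

\begin{proof}
For each prime $p$, let $G_p=\mathrm{SL}_2(\mathbb F_p)$, and let $H_p$
and $H_p^-$ be its upper and lower unitriangular subgroups. Choose a
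generator $\gamma$ of $\mathbb F_p^\times$, and put
\[ w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
   c_p=\begin{pmatrix}\gamma&0\\0&\gamma^{-1}\end{pmatrix},\qquad
   A_p=H_pw,\qquad B_p=H_pc_pw. \]
Every element of $G_p$ with non-zero lower left entry lies in
$H_pH_p^-H_p$. Every other element can be brought to this form by right
multiplication with an element of $H_p^-$. Thus
$G_p=H_pH_p^-H_pH_p^-$. Both $w$ and $c_pw$ exchange $H_p$ and $H_p^-$
by conjugation. So every product of four factors from $\{A_p,B_p\}$
equals $G_p$.

In the semigroup $\prod_p\Pow(G_p)$, let $a=(A_p)_p$ and $b=(B_p)_p$.
Let $I$ be the ideal of tuples whose $p$-th coordinate is $G_p$ for all
but finitely many $p$. Let $S$ consist of $I$ and the products of at
most three factors from $\{a,b\}$. This is a countable subsemigroup.

For a finite set $\Pi$ of primes, the tuples with coordinate $G_p$ at
all $p\notin\Pi$ form a finite ideal. Hence $S$ is locally finite. The
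elements of a finite subsemigroup are separated by finitely many
coordinates, so it embeds in the power semigroup of a finite product of
the $G_p$.

Let $e_p,z_p,d_p\in I$ have $p$-th coordinates $H_p$, $H_pc_p$ and
$w^{-1}H_p$ respectively, and coordinate $G_q$ at each $q\neq p$. Then
\[ e_p^2=e_p,\qquad z_pe_p=z_p,\qquad e_p\,a\,d_p=e_p,\qquad
   e_p\,b\,d_p=z_p. \]
Moreover, $z_p$ generates a cyclic group of order $p-1$ with identity
$e_p$.

Suppose $\varphi$ embeds $S$ in $\Pow(G)$ with $G$ periodic. Fix
$\alpha\in\varphi(a)$ and $\beta\in\varphi(b)$, and let $N$ be the order
of $\beta\alpha^{-1}$. For a prime $p$, choose $\delta\in\varphi(d_p)$.
The set $\varphi(e_p)$ is a subgroup and contains $1$. So
$\alpha\delta\in\varphi(e_p)$ and $\beta\delta\in\varphi(z_p)$, which
gives
\[ \beta\alpha^{-1}=(\beta\delta)(\alpha\delta)^{-1}
   \in\varphi(z_p)\varphi(e_p)=\varphi(z_p). \]
Hence the regular element $\varphi(z_p^N)$ contains $1$, and it is
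idempotent by Lemma~\ref{lem-coset}. Therefore $p-1$ divides $N$. This
cannot hold for all primes $p$.
\end{proof}

\section{Discussion and future work}

Problems (2) and (3) are settled. Problem (1) is settled for locally
finite semigroups, and also for arbitrary regular semigroups when the
group is required to be locally finite. In particular, whether a finite
regular semigroup is representable can be read off from its
multiplication table, and the answer is the same for finite groups as
for periodic ones.

Regular semigroups that are periodic but not locally finite remain
open. Proposition~\ref{prop-odometer} exhibits an additional necessary
condition: if $p^{-1}q$ is idempotent, then there is an $N$ such that
every product of $N$ factors from $\{p,q\}$ is idempotent. We do not
know whether this condition, together with reflexivity, is sufficient.
The construction in Lemma~\ref{lem-ext} glues pieces of different group
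elements into one permutation, and without local finiteness we have no
bound on the order of the result.

\end{document}
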